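# Spectral Function of One-Dimensional Bose Gases in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bethe ansatz gives every term in the spectral function of the Lieb–Liniger gas, but it does not give their sum. We show that at zero temperature this sum can be computed in polynomial time, for any repulsion and in any bounded window of momentum and energy. The squared form factors of the $N$-particle gas are bounded, up to a factor $N^{o(1)}$, by an explicit probability distribution on pairs of Young diagrams. Sampling from it gives an unbiased estimate of the spectral function, at all momenta in the window and at any frequency resolution, from $N^{1+o(1)}$ form factors. We also prove that term-by-term summation cannot achieve a polynomial cost. The number of Bethe states it needs grows like $\exp(\kappa\ln^2N)$, and at low energy $\kappa$ tends to $(2/\pi^2)\sin^2[\pi/(2\sqrt K)]$, where $K$ is the Luttinger parameter.

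---

Adding or removing one particle disturbs a one-dimensional quantum liquid on every length scale. The resulting cloud of particle-hole pairs replaces the quasiparticle peak by power-law edges, whose exponents are predicted by nonlinear Luttinger liquid theory [1]. The Lieb–Liniger gas [2,3] is the standard test of this picture. It is realized with ultracold atoms, and its form factors are known determinants [4,5]. Their large-size asymptotics give the edge exponents and amplitudes [6–9], but the full line shape has to be summed numerically.

This summation is usually done by enumerating intermediate states. ABACUS [5,10] introduced the approach. The relative-excitation algorithm of Cheng, Chen, Guan, Yang, Mondaini and Lin [11] reached line shapes at $N=4000$ and resolved the edge singularities. The accuracy of such methods is checked afterwards with sum rules, and the weight is seen to drift toward states with more pairs as $N$ grows [5]. A second approach samples the states with a Markov chain [12]. Senese and Essler recently developed it for thermal states and quenches [13,14]. To our knowledge, neither approach has a proved polynomial bound on its cost.

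In this paper we give an algorithm with such a bound, and we prove that enumeration has none. We build on the observation of Kitanine, Kozlowski, Maillet, Slavnov and Terras [6,7] that form factors with a fixed number of soft pairs have a universal large-size limit. That limit is a $z$-measure on Young diagrams [15,16]. Our main step is an inequality that holds at finite $N$ for every state in the window, including states with of order $\sqrt N$ pairs. The proofs are completed in the Supplementary Materials.

## MODEL

We take $N$ bosons on a ring of length $L=N$, with

$$H=-\sum_i\partial_{x_i}^2+2\gamma\sum_{i<j}\delta(x_i-x_j),\qquad 0<\gamma<\infty .$$

An $M$-particle eigenstate $\mu$ is labelled by quantum numbers $J_1<\dots<J_M$ on the lattice $\mathbb Z+\frac{M+1}2$. Its roots solve

$$x_\mu(\mu_a)=J_a,\qquad x_\mu(u)=\frac1{2\pi}\Big[Nu+\sum_a\theta(u-\mu_a)\Big],\qquad \theta(u)=2\arctan\frac u\gamma . \tag{1}$$

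These states form a complete orthogonal set [17]. The $N$-particle ground state $\lambda$ has quantum numbers $I_j=j-\frac{N+1}2$.

The dressing of a function $\psi$ on the real line is defined by

$$\psi^{\rm dr}(u)=\psi(u)+\frac1{2\pi}\int_{-q}^q\theta'(u-v)\,\psi^{\rm dr}(v)\,dv .$$

With $Z=1^{\rm dr}$, the Fermi point $q$ is fixed by $\int_{-q}^qZ=2\pi$. The chemical potential $h$ is fixed by requiring $(u^2-h)^{\rm dr}$ to vanish at $\pm q$. The Luttinger parameter is $K=Z(q)^2>1$ [3].

For normalized states, let $w(\mu)=|\langle\mu|\Psi^\dagger(0)|\lambda\rangle|^2$ if $M=N+1$, and $w(\mu)=|\langle\mu|\Psi(0)|\lambda\rangle|^2$ if $M=N-1$. With frequency measured from $h$, the spectral function is

$$A(k,\omega)=N\sum_{M=N\pm1}\sum_\mu w(\mu)\,\delta_{k,\pm P}\,\delta(\omega\mp\Omega), \tag{2}$$

where $P=\sum_a\mu_a$ and $\Omega=\sum_a(\mu_a^2-h)-\sum_j(\lambda_j^2-h)$. The sum rule says that the weights with $M=N-1$ add up to 1.

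Let $\alpha$ be the larger and $\beta$ the smaller of the two sets of roots $\lambda,\mu$. Equations (17) and (25)–(29) of Ref. [5] give, after partial fractions,

$$w=\frac{\prod_{j<k}[(\alpha_j-\alpha_k)^2+\gamma^2]}{\prod_{j<k}[(\beta_j-\beta_k)^2+\gamma^2]}\;\frac{\det^2[\,B\,|\,\mathbf 1\,]}{\det G_\alpha\det G_\beta}. \tag{3}$$

Here $[\,B\,|\,\mathbf 1\,]$ is the matrix $B$ bordered by a column of ones, with

$$B_{jk}=2\,{\rm Im}\Big[\frac{V_j}{\beta_k-\alpha_j}-\frac{V_j}{\beta_k-\alpha_j+i\gamma}\Big],\qquad V_j=\frac{\prod_a(\beta_a-\alpha_j+i\gamma)}{\prod_a(\alpha_a-\alpha_j+i\gamma)} .$$

The Gaudin matrix is $(G_\alpha)_{jk}=2\pi x_\alpha'(\alpha_j)\delta_{jk}-\theta'(\alpha_j-\alpha_k)$.

Fix $\Lambda>0$. The *window* $\mathcal W$ consists of the states with $M=N\pm1$, $|P|\le\Lambda$ and $|\Omega|\le\Lambda$. Throughout, $N$ is sufficiently large, and $C$ denotes positive constants that depend only on $\gamma$ and $\Lambda$. We write $X\asymp X'$ if $1/C\le X/X'\le C$.

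## ALGORITHM

We label a state by one integer and two Young diagrams. Let

$$S_a=a-\tfrac{M+1}2+\ell,\qquad a=1,\dots,M,$$

be the shifted Fermi sea that agrees with $J_a$ at the middle index $a=\lceil M/2\rceil$. The differences $J_a-S_a$ are nondecreasing. Their positive values are the rows of a diagram $Y_+$, and the moduli of their negative values are the rows of a diagram $Y_-$.

This is a bijection between $M$-particle states and triples $(\ell,Y_+,Y_-)$ in which $Y_+$ has at most $\lfloor M/2\rfloor$ rows and $Y_-$ has at most $\lceil M/2\rceil-1$. Let $n_\pm$ be the length of the main diagonal of $Y_\pm$. Then $n(\mu)=n_++n_-$ is the number of particle-hole pairs over the sea $S$.

For a diagram $Y$, let $|Y|$ be its number of boxes and $H(Y)$ the product of its hook lengths. The content $c$ of a box is its column index minus its row index. For complex $g$, set

$$m_g(Y)=\frac{\prod_{\square\in Y}|g+c(\square)|^2}{H(Y)^2},\qquad \mathcal M_g(Y)=N^{-|g|^2}\Big(1-\frac1N\Big)^{|Y|}m_g(Y). \tag{4}$$

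The $z$-measure $\mathcal M_g$ is a probability distribution, and it can be sampled exactly [16, Eqs. (1.9)–(1.11)]. First draw the size $t$ from the negative binomial law $N^{-|g|^2}(1-1/N)^t(|g|^2)_t/t!$. Then start from the empty diagram and add $t$ boxes, one at a time, with probabilities

$$\frac{|g+c(\square)|^2}{|g|^2+|Y|}\,\frac{H(Y)}{H(Y\cup\square)} .$$

Let $R=R(\gamma,\Lambda)$ be the integer of Lemma 1 below, or any larger one. Define the grid

$$\eta=(\ln N)^{-1/4},\qquad \mathcal G=\{x+i\eta:\ x\in\eta^3\mathbb Z,\ |x|\le R+1\}.$$

For each of the sectors $M=N\pm1$, the algorithm repeats the following steps $N_s$ times, independently.

1. Draw $\ell$ uniformly from $\{-R,\dots,R\}$, and draw $g_+$ and $g_-$ uniformly from $\mathcal G$.
2. Draw $Y_\pm$ from $\mathcal M_{g_\pm}$. The sample scores zero if a size exceeds $RN$ or a diagram has too many rows.
3. Otherwise solve Eq. (1), evaluate Eq. (3), and record $P$, $\Omega$ and $w/Q$.

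Here $Q$ is the probability of having drawn the state:

$$Q(\mu)=\frac1{(2R+1)|\mathcal G|^2}\sum_{g_+,g_-\in\mathcal G}\mathcal M_{g_+}(Y_+)\mathcal M_{g_-}(Y_-).$$

For a frequency interval $\mathcal B$, the weight $A(k,\mathcal B)=\int_{\mathcal B}A(k,\omega)\,d\omega$ is estimated by

$$\hat A(k,\mathcal B)=\frac N{N_s}\sum_{M=N\pm1}\ \sum_{\rm samples}\frac wQ\;\mathbf 1[\pm P=k,\ \pm\Omega\in\mathcal B]. \tag{5}$$

Drawing the diagrams and evaluating the determinants takes $O(N^3)$ arithmetic operations. The Jacobian $G_\mu$ of the Bethe equations has its spectrum in $[N,CN]$, so gradient iteration gains one digit of the roots in $O(N^2)$ operations. Exponentially small rounding errors require only $O(N\ln N)$ digits, because $Q\ge e^{-CN\ln N}$ and because Eq. (12) below expresses $w$ through a determinant with bounded smooth entries. One sample therefore costs $O(N^3\ln N)$ operations.

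## RESULTS

Place the ground-state roots on the lattice of the excited state by setting $y_j=x_\mu(\lambda_j)$. The phase shifts at the two Fermi points, and the quantity that will govern the cost of enumeration, are

$$z_+=S_M-y_N,\qquad z_-=y_1-S_1,\qquad \kappa(\mu)=\frac{\sin^2\pi z_++\sin^2\pi z_-}{\pi^2}.$$

The shifts depend on all the excitations in $\mu$, which is why the algorithm mixes over $\mathcal G$. The small imaginary part $\eta$ keeps the bound below valid when a shift is close to an integer.

**Theorem 1 (uniform bound).** *Every $\mu\in\mathcal W$ satisfies*

$$w(\mu)\le e^{C\sqrt{\ln N}}\sum_{\substack{g_\pm\in\mathcal G\\ |{\rm Re}\,g_\pm-z_\pm|\le\eta}}\mathcal M_{g_+}(Y_+)\,\mathcal M_{g_-}(Y_-). \tag{6}$$

*In particular, $w(\mu)\le e^{C\sqrt{\ln N}}Q(\mu)$ with a larger $C$.*

The proof is in Sections S1–S4. The error bound for the algorithm follows at once.

**Theorem 2 (polynomial cost).** *For every momentum $|k|\le\Lambda$ and every interval $\mathcal B\subset[-\Lambda,\Lambda]$, the estimate (5) is unbiased. If $N_s\ge Ne^{C\sqrt{\ln N}}\varepsilon^{-2}$, then*

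$$\mathbb E\,\big|\hat A(k,\mathcal B)-A(k,\mathcal B)\big|^2\le\varepsilon^2A(k,\mathcal B).$$

*Both $\varepsilon$ and $\mathcal B$ may depend on $N$.*

*Proof.* By Lemma 1, each state of $\mathcal W$ passes step 2 and has $Q>0$. The mean of Eq. (5) is therefore the integral of Eq. (2). Its variance is at most $(N^2/N_s)\sum w^2/Q$, summed over the states in the bin. By Theorem 1, this is at most $(N/N_s)e^{C\sqrt{\ln N}}A(k,\mathcal B)$. ∎

The same samples serve all bins. The whole window thus costs $N^{1+o(1)}\varepsilon^{-2}$ form factors, or $N^{4+o(1)}\varepsilon^{-2}$ operations. These exponents do not depend on $\gamma$ or $\Lambda$. The relative error in a bin is at most $\varepsilon/\sqrt{A(k,\mathcal B)}$. Any bin whose weight is at least an inverse power of $N$ is therefore resolved in polynomial time, however narrow it is and however close it lies to a threshold.

The same bound shows how the weight is distributed among the Bethe states.

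**Theorem 3 (typical states).** *For every $\varepsilon>0$ there is $\delta>0$ such that all $\mu\in\mathcal W$, outside a set of total weight at most $N^{-\delta}$, satisfy*

$$\Big|\frac{n(\mu)}{\ln N}-\kappa(\mu)\Big|\le\varepsilon,\qquad \Big|\frac{\ln(1/w(\mu))}{\ln^2N}-\kappa(\mu)\Big|\le\varepsilon .$$

The proof is in Section S5. The first relation quantifies the drift toward many-pair states reported in Ref. [5]. The second leads to a sharp count of the states that an enumeration must visit.

**Theorem 4 (cost of enumeration).** *Let*

$$\kappa_0=\frac2{\pi^2}\sin^2\frac{\pi}{2\sqrt K}>0 .$$

*For every $\varepsilon>0$ there is $\Lambda_0>0$ with the following property. Fix $0<\Lambda\le\Lambda_0$ and a fraction strictly between 0 and 1. For large $N$, the least number $\mathcal N$ of states that carry this fraction of the weight of $\mathcal W$ obeys*

$$e^{(\kappa_0-\varepsilon)\ln^2N}\le\mathcal N\le e^{(\kappa_0+\varepsilon)\ln^2N}.$$

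*Moreover, any list of at most $e^{(\kappa_0-\varepsilon)\ln^2N}$ Bethe states, of any energies, leaves a deficit of at least $N^{-o(1)}$ in the sum rule.*

*Proof.* By Lemma 1, $|\kappa(\mu)-\kappa_0|\le\varepsilon/4$ on $\mathcal W$ if $\Lambda_0$ is small. By Theorem 3, all states outside a set of weight $N^{-\delta}$ then satisfy

$$e^{-(\kappa_0+\varepsilon/2)\ln^2N}\le w\le e^{-(\kappa_0-\varepsilon/2)\ln^2N}.$$

The weight of $\mathcal W$ is at most $N^{o(1)}$ by Theorem 1. Hence there are at most $e^{(\kappa_0+\varepsilon)\ln^2N}$ such states. Conversely, any $e^{(\kappa_0-\varepsilon)\ln^2N}$ states of $\mathcal W$ carry weight at most $2N^{-\delta}$. By Lemma 5, the sector $M=N-1$ of $\mathcal W$ alone has weight at least $N^{-o(1)}$, so $N^{-\delta}$ is a vanishing fraction of it. All the claims follow. ∎

Theorem 4 applies to every method that adds up individual states, whatever the order of the search. This includes the algorithms of Refs. [5,10,11]. The constant $\kappa_0$ tends to $2/\pi^2$ at strong coupling. At weak coupling it is close to $1/(2K)$ and hence small, which is consistent with the success of enumeration at moderate sizes.

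## CONCLUSIONS

We have shown that the ground-state spectral function of the repulsive Lieb–Liniger gas can be computed in randomized polynomial time, with an error bound known in advance. The samples are independent and the estimate has no truncation bias. Enumeration instead has a superpolynomial cost, whose low-energy exponent is fixed by the Luttinger parameter.

The results concern zero temperature, a fixed coupling and a fixed window. They do not prove the edge exponents themselves. We have not optimized the constants or implemented the algorithm, so we make no claim about the size at which it overtakes existing codes.

## SUPPLEMENTARY MATERIALS

We write $x=x_\mu$ and $f=x_\mu-x_\lambda$, so that $y_j=I_j+f(\lambda_j)$. On the real line, $N/2\pi\le x'\le CN$, and the higher derivatives of $x$ are $O(N)$. The symbol $\Delta$ denotes a Vandermonde product.

### S1. States in the window

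**Lemma 1.** *There is an integer $R$ such that every $\mu\in\mathcal W$ satisfies*

$$|\ell|,\ |z_\pm|,\ |\mu_a|,\ |\lambda_j|\le R,\qquad |Y_+|+|Y_-|\le RN,\qquad \sum_{a<N}|J_a-y_a|\le CN .$$

*Also $|f(u)|\le C$ for $|{\rm Im}\,u|\le\gamma/2$. If $\Lambda$ is small enough, then*

$$z_\pm=\frac{M-N}{2\sqrt K}+O(\Lambda+1/N), \tag{7}$$

*with an implied constant that depends only on $\gamma$.*

*Proof.* For a Bethe state, put $\delta[\psi]=\sum_a\psi(\mu_a)-\frac N{2\pi}\int_{-q}^q\psi^{\rm dr}$. The definition of dressing gives the exact identity

$$\delta[\psi]=\sum_a\psi^{\rm dr}(\mu_a)-\int_{-q}^q\psi^{\rm dr}x' .$$

Let $\mathcal P$ be the set of roots outside $[-q,q]$. Let $\mathcal H$ be the set of $u\in[-q,q]$ for which $x(u)$ is a vacant lattice point. Let $J_-$ and $J_+$ be the first and last lattice points of $[x(-q),x(q)]$. The midpoint rule in the variable $x$ gives

$$\delta[\psi]=\sum_{\mathcal P}\psi^{\rm dr}-\sum_{\mathcal H}\psi^{\rm dr}+\sum_\pm b_\pm\psi^{\rm dr}(\pm q)+O(1/N), \tag{8}$$

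where $b_\pm=\frac12\pm[J_\pm-x(\pm q)]$ lies in $[-\frac12,\frac12]$.

Put $X=\sum_{\mathcal P\cup\mathcal H}\big||u|-q\big|$. Let $\ell_\pm$ be the number of points of $\mathcal P$ minus the number of points of $\mathcal H$ on the right or left half-line, and let $\xi_\pm=\ell_\pm+b_\pm$. For smooth $\psi$ with bounded derivatives, Eq. (8) becomes

$$\delta[\psi]=\xi_+\psi^{\rm dr}(q)+\xi_-\psi^{\rm dr}(-q)+O(X+1/N). \tag{9}$$

Since $\theta'(u-v)>\theta'(u+v)$ for $u,v>0$, the Neumann series shows that the odd function $u^{\rm dr}$ is at least $u$ for $u>0$. Integration by parts shows that the derivative of $(u^2-h)^{\rm dr}$ is $2u^{\rm dr}$. Thus $(u^2-h)^{\rm dr}$ has the sign of $u^2-q^2$ and at least its modulus. Equation (8) now yields

$$\delta[u^2-h]\ge qX-O(1/N). \tag{10}$$

Consider first the ground state with $N$ or $N-1$ particles. One of $\mathcal P,\mathcal H$ is empty. Equation (8) with $\psi=1$ and $Z\ge1$ shows that the other has $O(1)$ points, and these are adjacent to $\pm q$. Hence $X$ and $\delta[u^2-h]$ are $O(1/N)$. For $\lambda$ we also have $\delta[1]=\delta[u]=0$, so $\xi_\pm=O(1/N)$. This gives $x_\lambda(\pm q)=\pm N/2+O(1/N)$.

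Now let $\mu\in\mathcal W$. Equation (10) gives $X=O(\Lambda+1/N)$. Applying Eq. (9) to $\delta[1]=M-N$ and $\delta[u]=P$ gives

$$\xi_\pm=\frac{M-N}{2Z(q)}+O(\Lambda+1/N).$$

Applying it to $\psi=\theta(u-\cdot)$ for both states bounds $f$ in the strip. The bound on $X$ bounds the roots.

Let $S^*$ be the block of $M$ lattice points from $J_--\ell_-$ to $J_++\ell_+$. Its ends are within $O(1)$ of $\pm N/2$. Moving each particle and hole to the nearer end turns $J$ into $S^*$, with total displacement $O(NX+1)$. The ordered matching minimizes displacement, so

$$\sum_a|J_a-S_a^*|=O(NX+1). \tag{11}$$

It follows that $\sum_a|J_a-a+\frac{M+1}2|\le CN$. Since $\ell$ is a median of the numbers $J_a-a+\frac{M+1}2$, both $|\ell|$ and $(|Y_+|+|Y_-|)/N$ are bounded. The bounds on $z_\pm$ and $\sum|J_a-y_a|$ follow from $y_j=I_j+O(1)$.

For small $\Lambda$, the sum (11) is less than $N/3$. The monotone integer sequence $J_a-S^*_a$ must then vanish at the middle index, so $S=S^*$. Finally, $y_N=x(q)-\frac12+O(1/N)$ and $y_1=x(-q)+\frac12+O(1/N)$. Therefore $z_\pm=\xi_\pm+O(1/N)$, which is Eq. (7). ∎

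Let $\nu=\sum_a\delta_{\mu_a}-\sum_j\delta_{\lambda_j}$. Lemma 1 gives $\sum_{a<N}|\mu_a-\lambda_a|\le C$. Single and double integrals of uniformly smooth functions against $\nu$ are therefore bounded.

### S2. Reduction to a Cauchy determinant

For complex $s$ and a finite set $J$ of lattice points, define

$$\sigma_j=\frac{\cos\pi(f(\lambda_j)+s)}\pi,\qquad D_s(J)=\Bigg|\frac{\Delta(y)\,\Delta(J)\prod_j\sigma_j}{\prod_{j,a}(y_j+s-J_a)}\Bigg|^2 .$$

Throughout, $\tau=|{\rm Im}\,s|$. Splitting a form factor into a Cauchy part and a Fredholm determinant is standard [6,9]. The auxiliary variable $s$ lets us avoid the zeros of the cosine, where the Fredholm part can be singular.

**Lemma 2.** *For each $\mu\in\mathcal W$ there is an entire function $\Phi$ with $w\asymp|\Phi(0)|^2/N$ and*

$$|\Phi(s)|^2\le e^{C/\tau^2}D_s(J)\qquad(|s|\le1,\ \tau>0).$$

*Proof.* **Step 1: prefactors.** The matrix $\theta'(\alpha_j-\alpha_k)/[2\pi x_\alpha'(\alpha_j)]$ is similar to a positive semidefinite matrix. It has bounded trace and row sums at most $1-1/C$. Hence $\det G_\alpha\asymp\prod_j2\pi x'_\alpha(\alpha_j)$, and likewise for $\beta$. Since $f'=O(1)$, we also have $\prod_jx_\lambda'(\lambda_j)\asymp\prod_jx'(\lambda_j)$.

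The first fraction in Eq. (3), multiplied by $\prod_j|V_j|^2$, equals

$$\gamma^{-1}\exp\Big(-\tfrac12\iint\ln[(u-v)^2+\gamma^2]\,d\nu(u)\,d\nu(v)\Big)\asymp1 .$$

**Step 2: the matrix.** We have $\arg V_j=-\frac\pi2+\pi(x_\beta-x_\alpha)(\alpha_j)$. Consequently $B_{jk}/(2|V_j|)$ equals $\cos\pi f(\alpha_j)/(\alpha_j-\beta_k)$ plus an analytic function of $\alpha_j$ and $\beta_k$.

Two changes alter only this analytic remainder. The cosine may be evaluated at either root, and we evaluate it at the root of $\lambda$. The pole $1/(u-v)$ may be replaced by $\sqrt{x'(u)x'(v)}/[x(u)-x(v)]$.

Divide row $j$ of $[B|\mathbf 1]$ by $2\pi|V_j|\sqrt{x'(\alpha_j)}$, and column $k$ of $B$ by $\sqrt{x'(\beta_k)}$. Up to sign and transposition, $B$ becomes the value at $s=0$ of

$$\mathsf A_{ja}(s)=\frac{\sigma_j}{y_j+s-J_a}+\frac1N\,T\Big(\frac{y_j}N,\frac{J_a}N\Big). \tag{12}$$

The border becomes $N^{-1/2}b(x(\alpha_j)/N)$.

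Fix a real interval $\mathcal I$ that contains all $y_j/N$ and $J_a/N$ well inside it. The functions $T$ and $b$ are analytic and bounded by $C$ when their arguments lie in a fixed complex neighbourhood of $\mathcal I$. This follows from Lemma 1, because $x/N$ is uniformly analytic with derivative at least $1/2\pi$ on the real line.

Let $\Phi(s)$ be the determinant of $\mathsf A(s)$ bordered by $b$. It is entire, since $I_j-J_a$ is a half-integer and so $\sigma_j$ vanishes whenever $y_j+s=J_a$. Step 1 gives $w\asymp|\Phi(0)|^2/N$. Coincidences $\lambda_j=\mu_a$ occur only at isolated values of $\gamma$ and are covered by continuity.

**Step 3: the Fredholm factor for $M=N-1$.** Put $u_j=y_j/N$ and $v_a=(J_a-s)/N$. Write $\sigma_j=\sigma(u_j)$, where $\sigma(u)=\pi^{-1}\cos\pi[f(x^{-1}(Nu))+s]$. Let

$$W(u)=\frac{\prod_a(u-v_a)}{\prod_j(u-u_j)},\qquad \rho_j={\rm Res}_{u_j}W .$$

If $T$ is replaced by 0 and $b$ by $\sigma$, then $\Phi$ becomes a bordered Cauchy determinant of squared modulus $D_s(J)$.

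To invert the Cauchy matrix, note that any function $F(u)=F_0+\sum_aF_a/(u-v_a)$ satisfies $F(u)W(u)=\sum_j\rho_jF(u_j)/(u-u_j)$. Hence

$$F_0=\sum_j\rho_jF(u_j),\qquad F_a={\rm Res}_{v_a}(1/W)\sum_j\frac{\rho_jF(u_j)}{v_a-u_j}.$$

Multiplying by this inverse gives

$$|\Phi(s)|^2=D_s(J)\,|\mathcal F|^2,\qquad \mathcal F=\det\Big[\delta_{jk}+E(u_j,u_k)\frac{\rho_k}{\sigma(u_k)}\Big], \tag{13}$$

$$E(u,u')=b(u)-\sigma(u)+\oint_{\Gamma'}\frac{T(u,v+s/N)}{W(v)\,(v-u')}\frac{dv}{2\pi i}.$$

Here $\Gamma'$ is a fixed contour around $\mathcal I$. For $u'=u_k$, the pole at $v=u'$ is cancelled by the zero of $1/W$.

Pair $v_a$ with $u_a$ and use $\sum_a|u_a-v_a|\le C$. At distance $d$ from all the nodes, the product of the paired factors of $W^{\pm1}$ is then at most $e^{C/d}$. In particular, $E$ is analytic and bounded in a fixed neighbourhood of $\mathcal I\times\mathcal I$.

Let $\Gamma$ surround $\mathcal I$ at distance $\tau/C$, with $C$ large. Since $f$ is real on the real line, $|\sigma|\ge\tau/2$ on and inside $\Gamma$. Thus $|W/\sigma|\le e^{C/\tau}$ on $\Gamma$.

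Expand $E(u,u')=\sum_{r\ge0}P_r(u)E_r(u')$ in the Chebyshev polynomials of $\mathcal I$. For a fixed $\vartheta>0$, we have $|E_r|\le Ce^{-2\vartheta r}$ and $|P_r|\le e^{\vartheta r}$ on and inside $\Gamma$. By cyclicity of the determinant,

$$\mathcal F=\det[\delta_{rr'}+\mathsf F_{rr'}],\qquad \mathsf F_{rr'}=\oint_\Gamma E_rP_{r'}\frac W\sigma\frac{du}{2\pi i}. \tag{14}$$

After conjugation by ${\rm diag}(e^{3\vartheta r/2})$, the entries of $\mathsf F$ are at most $e^{C/\tau}e^{-\vartheta(r+r')/2}$. Hadamard's inequality gives

$$|\mathcal F|\le\prod_{r\ge0}\big(1+e^{C/\tau}e^{-\vartheta r/2}\big)\le e^{C/\tau^2}.$$

**Step 4: $M=N+1$.** In Eq. (12), replace $\sigma(u_j)$ by $\sigma(v_a)$. The difference is absorbed by a bounded analytic change of $T$. Step 3 now applies with the two families of nodes exchanged.

The resulting Cauchy determinant contains $\prod_a\sigma(v_a)$ in place of $\prod_j\sigma(u_j)$. Inside $\Gamma$ we have $|\sigma'/\sigma|\le C/\tau$. Pairing the nodes as before shows that the first product is at most $e^{C/\tau}$ times the second in modulus. ∎

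### S3. From the Cauchy determinant to Young diagrams

**Lemma 3.** *Let $|s|\le1$, $\tau>0$ and $\zeta_\pm=z_\pm\mp s$. Then*

$$D_s(J)\le e^{C/\tau^2}N\prod_\pm(n_\pm+2)^C\,N^{-{\rm Re}(\zeta_\pm^2)}\,m_{\zeta_\pm}(Y_\pm).$$

*Proof.* Put $\phi_j=y_j+s-(S_1+j-1)$ for $j=1,\dots,N$. This is a constant plus $f(x_\lambda^{-1}(I_j))$. It is therefore bounded, its first differences are $O(1/N)$, and its second differences are $O(1/N^2)$. Moreover,

$$|{\rm Im}\,\phi_j|=\tau,\qquad |\sigma_j|=|\sin\pi\phi_j|/\pi,\qquad \phi_1=\zeta_-,\qquad \phi_N=M-N-\zeta_+ .$$

**Step 1: the filled sea.** Let $S'=\{S_1,\dots,S_1+N-1\}$. Euler's product for the sine gives

$$D_s(S')=\Bigg|\prod_{1\le j<k\le N}\Big(1+\frac{\phi_k-\phi_j}{k-j}\Big)\prod_{j=1}^N\ \prod_{k\notin[1,N]}\Big(1+\frac{\phi_j}{j-k}\Big)\Bigg|^2,$$

where the infinite products are taken symmetrically about $j$.

Apply $\ln|1+t|\le{\rm Re}(t-t^2/2)+C|t|^3$, which holds for bounded $t$. The linear terms cancel exactly. The cubic terms sum to $O(1)$, and so do the quadratic terms of the first product. The remaining terms contribute

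$$-{\rm Re}\sum_j\phi_j^2\Big(\frac1j+\frac1{N+1-j}\Big)+O(1)$$

to $\ln D_s(S')$. Hence $D_s(S')\le CN^{-{\rm Re}(\phi_1^2+\phi_N^2)}$.

The sea $S$ is obtained from $S'$ by adding or removing one point at the right end. The ratio $D_s(S)/D_s(S')$ equals

$$\prod_{j\le N}\Big|1-\frac{\phi_j}{N+1-j}\Big|^{-2}\quad(M=N+1),\qquad |\phi_N|^2\prod_{j<N}\Big|1-\frac{\phi_j}{N-j}\Big|^2\quad(M=N-1).$$

In both cases it is at most $C\tau^{-C}N^{2(M-N){\rm Re}\,\phi_N}$. Completing the square gives

$$D_s(S)\le C\tau^{-C}N^{1-{\rm Re}(\zeta_+^2+\zeta_-^2)}. \tag{15}$$

**Step 2: the Vandermonde factor.** With $\Pi(t)=\prod_j(t-y_j-s)$, we have

$$\frac{D_s(J)}{D_s(S)}=\frac{\Delta(J)^2}{\Delta(S)^2}\prod_a\Big|\frac{\Pi(S_a)}{\Pi(J_a)}\Big|^2 .$$

Each factor of $\Delta(J)/\Delta(S)$ has the form $1+t_++t_-$, where $t_\pm\ge0$ comes from $Y_\pm$. Bound it by $(1+t_+)(1+t_-)$. The hook-content formula [18] then gives

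$$\frac{\Delta(J)}{\Delta(S)}\le\prod_\pm\frac{\prod_{\square\in Y_\pm}(M+c)}{H(Y_\pm)}. \tag{16}$$

**Step 3: one box.** A box of $Y_+$ with content $c$ moves one quantum number from $t=S_M+c$ to $t+1$. Put $j_0=M+c$, which is at least $M/2$, and $\delta_j=\phi_{j+1}-\phi_j$. Shifting the index in $\Pi(t+1)$ gives

$$(M+c)\frac{\Pi(t)}{\Pi(t+1)}=(c+\zeta_+)\,\frac{j_0}{j_0-\phi_1}\prod_{j=1}^{N-1}(1+t_j),\qquad t_j=\frac{\delta_j}{j_0-j-\phi_{j+1}}. \tag{17}$$

The middle factor is $1+O(1/N)$. For the product, use $\ln|1+t_j|\le{\rm Re}\,t_j+|t_j|^2/2$. The squares sum to at most $C/(N\tau)^2$.

Up to an error $C/(N\tau)$, the linear terms sum to $\sum_{j\ne j_0}\delta_j/(j_0-j)$. Two terms placed symmetrically about $j_0$ add up to $O(1/N^2)$. The unpaired terms have $|j-j_0|\ge|c|-C$. The modulus of Eq. (17) is therefore at most

$$|c+\zeta_+|\exp\Big\{\frac CN\Big[\tau^{-2}+\ln\Big(2+\frac N{|c|+1}\Big)\Big]\Big\}.$$

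A nonempty $Y_+$ has at most $RN$ boxes, and at most $n_+$ of them have any given content. Splitting the sum at $|c|=N/n_+$ gives

$$\sum_{\square\in Y_+}\ln\Big(2+\frac N{|c|+1}\Big)\le CN\ln(n_++2).$$

Reflection gives the same estimates for $Y_-$, with $\zeta_-$ in place of $\zeta_+$. Multiplying over all boxes and using Eqs. (15) and (16) proves the lemma. ∎

### S4. Proof of Theorem 1

**Step 1: moving to the grid.** Let $|s|\le\eta/2$. Consider one of the two diagrams and drop the subscript $\pm$. Put

$$\chi(t)=\sum_{\square\in Y}\ln[(t+c)^2+\eta^2/4],$$

so that $m_\zeta(Y)\le e^{\chi({\rm Re}\,\zeta)}/H(Y)^2$.

Each content occurs at most $n$ times, so $\chi''\ge-Cn/\eta^2$. The grid spacing is $\eta^3$. One of the two grid points $g$ adjacent to ${\rm Re}\,\zeta$ therefore satisfies $\chi({\rm Re}\,\zeta)\le\chi({\rm Re}\,g)+Cn\eta^4$.

Now raise $\eta^2/4$ to $\eta^2$. No factor decreases, and each of the $n$ boxes with $c=0$ gains a factor of at least $1+\eta^2/C$. For large $N$ this gain dominates the loss, and

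$$m_\zeta(Y)\le e^{-n\eta^2/C}m_g(Y).$$

We also have

$$(n+2)^Ce^{-n\eta^2/C}\le C\eta^{-C},\qquad |g|^2-{\rm Re}(\zeta^2)\le C\eta^2,\qquad (1-1/N)^{|Y|}\ge1/C .$$

Let $\Xi$ denote the sum in Eq. (6). Lemmas 2 and 3 now give, for some constant $C_1$,

$$|\Phi(s)|^2\le e^{C_1/\tau^2}\,\eta^{-C}N^{1+C\eta^2}\,\Xi\qquad(|s|\le\eta/2,\ \tau>0). \tag{18}$$

**Step 2: returning to $s=0$.** We use a standard Phragmén–Lindelöf argument. Let $r=\eta/2$, and take the rhombus with vertices $\pm r$ and $\pm ir/\sqrt3$. The function

$$\Phi(s)^2\exp\{-8C_1[(r-s)^{-2}+(r+s)^{-2}]\}$$

is analytic inside the rhombus. It is continuous on its closure, with value zero at $\pm r$.

Both terms in the bracket have nonnegative real part on the rhombus. On the sides that meet at $\pm r$, we have ${\rm Re}\,(r\mp s)^{-2}=1/(8\tau^2)$. The exponential thus cancels the first factor of Eq. (18) on the whole boundary. The maximum principle gives

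$$|\Phi(0)|^2\le e^{64C_1/\eta^2}\eta^{-C}N^{1+C\eta^2}\,\Xi .$$

Since $\eta^{-2}=\eta^2\ln N=\sqrt{\ln N}$ and $w\asymp|\Phi(0)|^2/N$, this is Eq. (6). The second claim follows from $|\mathcal G|=O(\eta^{-3})$. ∎

### S5. Proof of Theorem 3

For a diagram $Y$ with diagonal length $n$, put $p_i=Y_i-i+1$ for $i\le n$. Define $p'_i$ in the same way from the transposed diagram. These two sets of positive integers determine $Y$.

**Lemma 4.** *Let $g\notin\mathbb Z$ satisfy $|{\rm Re}\,g|\le R+1$ and $0\le{\rm Im}\,g\le1$, and put*

$$\kappa_g=\pi^{-2}\,|\Gamma(1-2i\,{\rm Im}\,g)\sin\pi g|^2 .$$

*For $0<\varepsilon<1$, consider the event that $|Y|\le RN$ and one of the numbers*

$$\frac n{\ln N},\qquad \frac{2\sum_i\ln p_i}{\ln^2N},\qquad \frac{2\sum_i\ln p'_i}{\ln^2N} \tag{19}$$

*differs from $\kappa_g$ by more than $\varepsilon$. Its $\mathcal M_g$-probability is at most $CN^{-\varepsilon^2/C}$.*

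*Proof.* Let $\hat\varphi_k$ be the Fourier coefficients of the unimodular function

$$\varphi(t)=(1-\varrho e^{it})^{-g}(1-\varrho e^{-it})^{\bar g},\qquad \varrho=\sqrt{1-1/N}.$$

By Theorem 1 and Corollary 1 of Ref. [19], the set $\{p_i\}$ is a determinantal point process. Its kernel is $\mathcal K(p,p')=\sum_{k\ge0}\hat\varphi_{p+k}\overline{\hat\varphi_{p'+k}}$, which is Hermitian with $0\le\mathcal K\le1$.

Replacing $\varrho$ by 1 changes $\varphi(t)$ by at most $C\min\{1,1/(N|t|)\}$ for $|t|\le\pi$. The change is therefore $O(N^{-1/2})$ in $L^2$. For $\varrho=1$, the beta integral gives the coefficients

$$\frac{(-1)^k\,\Gamma(1+\bar g-g)}{\Gamma(1-g-k)\,\Gamma(1+\bar g+k)},$$

whose squared moduli are $\kappa_g/|g+k|^2$. The triangle inequality in $\ell^2$ then yields

$$\mathcal K(p,p)=\frac{\kappa_g}p+O\Big(\frac1{p^2}+\frac1{\sqrt{pN}}\Big),\qquad 1\le p\le RN .$$

Let $F(p)$ be either $1$ or $2\ln p/\ln N$ for $p\le RN$, and zero otherwise. The variable $X=\sum_iF(p_i)$ has mean $\kappa_g\ln N+O(1)$. For real $|t|\le1$,

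$$\mathbb E\,e^{tX}=\det[1+(e^{tF}-1)\mathcal K]\le\exp{\rm tr}[(e^{tF}-1)\mathcal K]\le\exp(t\,\mathbb EX+Ct^2\ln N).$$

Markov's inequality with $t=\pm\varepsilon/C$ handles the first two numbers in Eq. (19). Transposition maps $\mathcal M_g$ to $\mathcal M_{-\bar g}$, which has the same $\kappa_g$. This handles the third. ∎

Call $\mu\in\mathcal W$ *typical* if, for both signs, the three numbers (19) of $Y_\pm$ lie within $2\varepsilon$ of $\pi^{-2}\sin^2\pi z_\pm$. The grid points in Eq. (6) have $\kappa_{g_\pm}=\pi^{-2}\sin^2\pi z_\pm+O(\eta)$. For an atypical state, every term of Eq. (6) therefore involves the event of Lemma 4. Summing over $M$, $\ell$, $g_\pm$ and the diagrams bounds the atypical weight by $N^{o(1)-\varepsilon^2/C}$.

A typical state has $|n(\mu)/\ln N-\kappa(\mu)|\le4\varepsilon$. It remains to estimate its weight.

**Upper bound.** The Frobenius form of the hook formula [18] reads

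$$m_g(Y)=|g|^{2n}\,{\det}^2\Big[\frac1{p_i+p'_j-1}\Big]\prod_i\ \prod_{k=1}^{p_i-1}\Big|1+\frac gk\Big|^2\ \prod_{k=1}^{p'_i-1}\Big|1-\frac gk\Big|^2 .$$

The matrix entries are inner products of the functions $t^{p-1}$ in $L^2[0,1]$. The Cauchy–Schwarz and Hadamard inequalities bound the squared determinant by $\prod_i(p_ip'_i)^{-1}$. Hence

$$m_g(Y)\le C^n\prod_ip_i^{\,2{\rm Re}\,g-1}\,(p'_i)^{-2{\rm Re}\,g-1}.$$

Inserting this in Eq. (6) gives $w(\mu)\le e^{-(\kappa(\mu)-C\varepsilon)\ln^2N}$ for every typical state.

**Lower bound.** Take a typical state with $\kappa(\mu)\le\kappa$. The product of all $p_i$ and $p'_i$ of its two diagrams is at most $e^{(\kappa+4\varepsilon)\ln^2N}$. The sum of $\prod1/p$ over all subsets of $\{1,\dots,RN\}$ equals $RN+1$. There are therefore at most $CN^4e^{(\kappa+4\varepsilon)\ln^2N}$ such states.

Divide the range of $\kappa(\mu)$ into intervals of length $\varepsilon$ and apply this count to each. The typical states with $w(\mu)<e^{-(\kappa(\mu)+6\varepsilon)\ln^2N}$ then have total weight at most $C\varepsilon^{-1}N^4e^{-\varepsilon\ln^2N}$. Replacing $\varepsilon$ by $\varepsilon/C$ completes the proof. ∎

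### S6. The weight of a small window

**Lemma 5.** *For every $\Lambda>0$ and $0<\delta<1$, the states of $\mathcal W$ with $M=N-1$ have total weight at least $N^{-\delta}$ for large $N$.*

*Proof.* In Steps 1 and 2, $\mu=\mu^0$ is the ground state of $N-1$ particles, with $J_a=I_a+\frac12$.

**Step 1: interlacing.** If $\lambda_a\le\mu_a\le\lambda_{a+1}$ for all $a$, then monotonicity of $\theta$ gives

$$-\theta(u-\lambda_1)\le2\pi f(u)\le-\theta(u-\lambda_N).$$

Thus $|f|<\frac12$, which makes the interlacing strict. Interlacing is therefore both an open and a closed condition on $1/\gamma$. It holds at $1/\gamma=0$, and hence at every coupling. The same inequality gives $|f|\le\frac12-1/C$ on any fixed bounded real interval.

At $s=0$, the function $\sigma$ is consequently bounded away from zero near $\mathcal I$. Equations (13) and (14) then hold at $s=0$ with a fixed contour $\Gamma$.

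**Step 2: the Fredholm factor is bounded below.** Put

$$r_j=\frac{\prod_a(\mu_a-\lambda_j)}{\prod_{k\ne j}(\lambda_k-\lambda_j)},\qquad \theta'_{jk}=\theta'(\lambda_j-\lambda_k),\qquad d_j=\sum_k\theta'_{jk}r_k .$$

Interlacing gives $r_j>0$. Partial fractions give $\sum_jr_j=1$ and $2\,{\rm Im}\,V_j=-d_j$. Equations (37) and (38) of Ref. [5] state that

$$|\det[B|\mathbf 1]|=\frac{\Delta(\lambda)\Delta(\mu)}{\prod_{j,a}|\lambda_j-\mu_a|}\,|\det U|,\qquad U_{jk}=-d_j\delta_{jk}+r_j(\theta'_{jk}-\theta'_{Nk}),\quad j,k<N .$$

The $N\times N$ matrix $\mathsf P_{jk}=r_j\theta'_{jk}/d_k$ has unit column sums. Its stationary vector is proportional to $r_jd_j$. With all indices restricted to values below $N$,

$$-U=(1+r\mathbf 1^{\mathsf T}/r_N)\,(1-\mathsf P)\,{\rm diag}(d).$$

The first factor has determinant $1/r_N$. The second has determinant $r_Nd_N\prod_{i\ge2}(1-\mathsf p_i)/\sum_jr_jd_j$, where $1,\mathsf p_2,\dots,\mathsf p_N$ are the eigenvalues of $\mathsf P$. Hence

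$$|\det U|=\frac{\prod_{i\ge2}(1-\mathsf p_i)}{\sum_jr_jd_j}\prod_{j=1}^Nd_j .$$

The $\mathsf p_i$ are nonnegative, because $\theta'$ is a positive definite kernel. Since $\theta'_{jk}\asymp1$, we have $d_j\asymp1$ and $\mathsf P_{jk}\asymp r_j$. The trace of $\mathsf P$ is thus bounded, and Doeblin's bound gives $\mathsf p_i\le1-1/C$. Therefore

$$|\det U|\asymp\prod_jd_j=\prod_j2\pi|V_j\sigma_j| .$$

Next put $\mathsf k(u,v)=[x(u)-x(v)]/[N(u-v)]$, a uniformly smooth positive function. Changing variables in the Cauchy product gives

$$\frac{\Delta(\lambda)^2\Delta(\mu)^2}{\prod(\lambda_j-\mu_a)^2}=\frac{\Delta(y)^2\Delta(J)^2}{\prod(y_j-J_a)^2}\;\frac{\prod_jx'(\lambda_j)\prod_ax'(\mu_a)}N\;e^{-\iint\ln\mathsf k\,d\nu\,d\nu}.$$

The exponential is $\asymp1$. Comparing with the row and column factors that define $\Phi$, we obtain $|\Phi(0)|^2\asymp D_0(J)$. That is, $|\mathcal F|\asymp1$ for $\mu^0$.

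**Step 3: nearby states.** Put $N'=N^{1-\delta}$. Let $\mu$ have $M=N-1$, $\ell=0$, $|Y_\pm|\le N'$ and $n_\pm\le\ln^2N$.

The Gaudin matrix is symmetric, with negative off-diagonal entries and row sums $N$. Its inverse thus has $\ell^1$ operator norm $1/N$. Interpolating linearly in the quantum numbers gives $\sum_a|\mu_a-\mu^0_a|=O(N^{-\delta})$. Hence $P$ and $\Omega$ are $O(N^{-\delta})$, and $\mu\in\mathcal W$. By Eq. (7),

$$z_\pm=z+O(N^{-\delta}),\qquad z=-\frac1{2\sqrt K}\in\Big(-\frac12,0\Big).$$

The functions $f,T,b,\sigma$, and $W^{\pm1}$ on the contours, differ by $O(N^{-\delta})$ from those of $\mu^0$. The conjugated matrix in Eq. (14) has exponentially decaying entries, so $\mathcal F$ changes by $o(1)$. Therefore $w\asymp D_0(J)/N$.

All $y_j$ stay at distance at least $1/C$ from the lattice. The factors whose logarithms were expanded in Section S3 are then bounded away from zero, and the estimates there become two-sided at $s=0$:

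- Equation (15) becomes $D_0(S)\asymp N^{1-z_+^2-z_-^2}\asymp N^{1-2z^2}$.
- The logarithm of the ratio of the two sides of Eq. (16) is at most $\sum t_+t_-\le C|Y_+||Y_-|/N^2=o(1)$.
- Equation (17) equals $(c+z_+)\exp O(N^{-1}\ln N)$, and there are at most $N'$ boxes. The same holds for $Y_-$.

Replacing $z_\pm$ by $z$ changes $\ln m_{z_\pm}(Y_\pm)$ by $O(N^{-\delta}n_\pm\ln N)=o(1)$. Altogether,

$$w(\mu)\asymp N^{-2z^2}m_z(Y_+)\,m_z(Y_-). \tag{20}$$

**Step 4: summation.** Take the measure (4) with $g=z$ and with $N'$ in place of $N$. Its mean size is $z^2(N'-1)\le N'/4$. By Markov's inequality and Lemma 4, the diagrams with $|Y|\le N'$ and $n\le\ln^2N$ have probability at least $\frac12$. The sum of $m_z(Y)$ over these diagrams is therefore at least $\frac12(N')^{z^2}$.

Summing Eq. (20) over both diagrams gives a total weight of at least $N^{-2\delta z^2}/C$. Since $2z^2<\frac12$, this exceeds $N^{-\delta}$ for large $N$. ∎
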